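\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\OT}{\mathbb{T}^N_{\mathrm{ordered}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{informal}{Theorem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{Continua of periodic orbits in ensembles of oscillators:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ronge, Zaks and Pereira showed that large Watanabe--Strogatz integrable ensembles carry a normally attracting invariant manifold filled with periodic orbits. One of these orbits is a splay state, and it is an equilibrium of the averaged dynamics under on-site perturbations. We give a short, self-contained proof of these results. The order parameter is treated as a Riemann sum, all orbits come from one contraction of a planar disk, and the normal bundle is given by a formula. No persistence theorem is used. The argument is uniform in the ensemble size and applies to every closed ball of admissible cross-ratios centered at the splay state.
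\end{abstract}

\section{Introduction}

Many models of identical oscillators or excitable units with global coupling can be written as
\begin{equation}\label{eq:system}
\dot\phi_j=f(Z)e^{i\phi_j}+g(Z)+\bar f(Z)e^{-i\phi_j},\qquad Z=\frac1N\sum_{j=1}^Ne^{i\phi_j},
\end{equation}
with $j=1,\dots,N$. Here $f:\D\to\mathbb C$ and $g:\D\to\mathbb R$ are smooth functions on the open unit disk. A standard example is the active rotator model \cite{SK}
\begin{equation}\label{eq:rotators}
\dot\phi_j=\omega-\sin\phi_j+\frac\kappa N\sum_{k=1}^N\sin(\phi_k-\phi_j).
\end{equation}

Watanabe and Strogatz (WS) found that \eqref{eq:system} has $N-3$ constants of motion \cite{WS}. Marvel, Mirollo and Strogatz explained why: the phases move by M\"obius transformations, which conserve cross-ratios \cite{MMS}. For a uniformly distributed infinite ensemble the dynamics reduces further \cite{OA,PR,MMS}, to the \emph{closed equation}
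\begin{equation}\label{eq:closed}
\dot\alpha=i\big(f(\alpha)\alpha^2+g(\alpha)\alpha+\bar f(\alpha)\big),\qquad\alpha\in\D.
\end{equation}
Engelbrecht and Mirollo observed that, after one marked oscillator is added, the dynamics on nearby M\"obius orbits is a deformation of this reduced dynamics \cite{EM}. Rigorous comparisons with finite ensembles have been made for chimera states \cite{ELPR} and for unstable manifolds of the Kuramoto model \cite{KL}.

Zaks and Tomov reported a continuum of periodic orbits in \eqref{eq:rotators} under strong repulsion \cite{ZT}. Ronge, Zaks and Pereira \cite{RZP} proved that a stable fixed point of \eqref{eq:closed} produces such a continuum in \eqref{eq:system}, and that the continuum is a normally attracting invariant manifold (NAIM). They also studied the effect of adding a small term $\epsilon h(\phi_j)$ to \eqref{eq:system}. Theirs is the only proof known to us.

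In this work we give a simpler one. From \cite{RZP} we keep the statements, the choice of coordinates and the idea of comparing \eqref{eq:system} with \eqref{eq:closed}, but we use none of its lemmas. Our tools are classical: contraction in a Lyapunov norm (see, e.g., \cite{LS}), the Floquet splitting along a manifold of periodic orbits (see, e.g., \cite{RVW}), and the fact that equivariant vector fields are tangent to fixed-point sets \cite{GS}. What we need of each is proved below.

\section{Informal statements of main results}

The main result is theorem~\ref{thm:main}. Together with proposition~\ref{prop:splay} it recovers theorem~4.12 and proposition~4.13 of \cite{RZP}.

\begin{informal}[Informal]
Suppose that \eqref{eq:closed} has a linearly stable fixed point at which $f\ne0$. For large $N$, each level set of the cross-ratios near that of equally spaced phases contains an exponentially stable periodic orbit. These orbits form a NAIM of dimension $N-2$, and the central one is a splay state.
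\end{informal}

The second result, theorem~\ref{thm:averaging}, recovers theorem~5.1 of \cite{RZP}.

\begin{informal}[Informal]
For every smooth $h$, the averaged drift of the cross-ratios vanishes at the splay state.
\end{informal}

\paragraph{Strategy:} The proof has four steps.

\textbf{Step 1:} The order parameter is a Riemann sum for the mean value of a M\"obius map over the circle. This one observation replaces the series expansions and $C^1$-estimates of \cite{RZP}.

\textbf{Step 2:} With the WS angle as time, the flow contracts a fixed disk. The fixed point of the return map gives all the orbits at once, as a smooth graph. No auxiliary invariant manifold has to be built and perturbed.

\textbf{Step 3:} If $A$ is the monodromy matrix, the tangent and normal spaces of the graph are the kernel and the image of $(A-I)^2$.

\textbf{Step 4:} The cyclic shift of the oscillators preserves the central orbit, because the fixed point of a contraction is unique. It fixes no nonzero direction in the space of cross-ratios. These two facts give the splay state and the zero of the averaged drift, without equivariant persistence theory and without computing derivatives of cross-ratios.

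\section{Preliminaries}

\subsection{Normally attracting invariant manifolds}

We use the same notion as \cite{RZP}, which goes back to \cite{Eld}.

\begin{definition}\label{def:NAIM}
Let $r\ge1$. A $C^r$-submanifold $\M$, invariant under a flow $\Phi^t$, is a NAIM of order $r$ if $T\M$ has a continuous $\DD\Phi^t$-invariant complement $\Nb$ and there are constants $C>0$ and $a<rb\le0$ such that
\[
\|\DD\Phi^tv\|\le Ce^{bt}\|v\|\quad(v\in T\M,\ t\le0),\qquad
\|\DD\Phi^tv\|\le Ce^{at}\|v\|\quad(v\in\Nb,\ t\ge0).
\]
\end{definition}

\subsection{Watanabe--Strogatz integrability}

We identify $\phi_j$ with $z_j=e^{i\phi_j}$, so that \eqref{eq:system} becomes $\dot z_j=i(fz_j^2+gz_j+\bar f)$. The M\"obius maps preserving $\D$ are
\[
G_{\alpha,\psi}(x)=\frac{\alpha+e^{i\psi}x}{1+\bar\alpha e^{i\psi}x},\qquad(\alpha,\psi)\in\D\times\Sone,
\]
where $\Sone=\mathbb R/2\pi\mathbb Z$. They act on configurations componentwise. For a fixed configuration $w$, the curve $z=G_{\alpha,\psi}(w)$ solves \eqref{eq:system} if
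\begin{equation}\label{eq:WS}
\begin{aligned}
\dot\alpha&=P(\alpha,Z):=i\big(f(Z)\alpha^2+g(Z)\alpha+\bar f(Z)\big),\\
\dot\psi&=Q(\alpha,Z):=f(Z)\alpha+g(Z)+\bar f(Z)\bar\alpha.
\end{aligned}
\end{equation}
These are the WS equations \cite{WS,MMS}. To verify them, put $y=e^{i\psi}w_j$ and multiply the equation for $z_j$ by $(1+\bar\alpha y)^2$. The result is
\[
\dot\alpha+\big(\bar\alpha\dot\alpha-\alpha\dot{\bar\alpha}+i(1-|\alpha|^2)\dot\psi\big)y-\dot{\bar\alpha}y^2
=P+i\big(2f\alpha+(1+|\alpha|^2)g+2\bar f\bar\alpha\big)y-\bar Py^2,
\]
and \eqref{eq:WS} makes the three coefficients agree. The closed equation \eqref{eq:closed} is $\dot\alpha=P(\alpha,\alpha)$.

\section{NAIMs for WS-integrable systems}

\subsection{Watanabe--Strogatz variables}

Let $N\ge4$, and let $\OT$ be the set of $N$-tuples of distinct points of the unit circle in counterclockwise order. For $z\in\OT$, the M\"obius map
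\[
\mu_z(x)=\frac{(x-z_1)(z_2-z_3)}{(x-z_2)(z_1-z_3)}
\]
sends $z_1,z_2,z_3$ to $0,\infty,1$. Along the counterclockwise arc from $z_3$ to $z_1$ it decreases from $1$ to $0$. Hence the cross-ratios $\Lambda(z)=(\mu_z(z_4),\dots,\mu_z(z_N))$ lie in
\[
V=\{\lambda\in\mathbb R^{N-3}:1>\lambda_1>\dots>\lambda_{N-3}>0\}.
\]
They are M\"obius invariant, since $\mu_{G(z)}=\mu_z\circ G^{-1}$. We write $\Lev_\lambda=\Lambda^{-1}(\lambda)$.

Let $\zeta=e^{2\pi i/N}$, $w^*=(\zeta,\zeta^2,\dots,\zeta^N)$ and $\lambda^*=\Lambda(w^*)$. As base point of $\Lev_\lambda$ we take
\[
w(\lambda)=\big(\zeta,\zeta^2,\zeta^3,\mu_{w^*}^{-1}(\lambda_1),\dots,\mu_{w^*}^{-1}(\lambda_{N-3})\big),
\]
so that $w(\lambda^*)=w^*$.

\begin{lemma}\label{lem:chart}
The map $(\alpha,\psi,\lambda)\mapsto G_{\alpha,\psi}(w(\lambda))$ is a diffeomorphism from $\D\times\Sone\times V$ onto $\OT$. In these coordinates, \eqref{eq:system} is \eqref{eq:WS} together with $\dot\lambda=0$.
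\end{lemma}

\begin{proof}
We write down the inverse. Given $z$, the only M\"obius map taking $\zeta,\zeta^2,\zeta^3$ to $z_1,z_2,z_3$ is $G=\mu_z^{-1}\circ\mu_{w^*}$. It preserves the circle and its orientation, so $G=G_{\alpha,\psi}$ with $\alpha=G(0)$ and $\psi=\arg G'(0)$. The equation $G(w(\lambda))=z$ then holds exactly when $\lambda=\Lambda(z)$. All three expressions are smooth in $z$. The last assertion follows from \eqref{eq:WS}.
\end{proof}

\subsection{Level sets of nearly uniform distributions}

Put $\lambda_0^*=1$ and $\lambda^*_{N-2}=0$, so that $\lambda_k^*=\mu_{w^*}(\zeta^{k+3})$ for $0\le k\le N-2$. We work on the open set
\[
W_N=\{\lambda\in V:\lambda^*_{k+1}<\lambda_k<\lambda^*_{k-1}\text{ for }1\le k\le N-3\}.
\]
For $\lambda\in W_N$, each $w_j(\lambda)$ lies between $\zeta^{j-1}$ and $\zeta^{j+1}$.

Let $\overline V_\delta$ be the closed ball of radius $\delta>0$ about $\lambda^*$ in $\mathbb R^{N-3}$. \emph{If $\overline V_\delta\subset V$, then $\overline V_\delta\subset W_N$.} Indeed, the points $\lambda^*\pm\delta e_k$ then lie in $V$, which gives $\lambda^*_{k+1}<\lambda_k^*-\delta$ and $\lambda_k^*+\delta<\lambda^*_{k-1}$.

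From now on $\DD_\alpha$ denotes the real derivative on $\mathbb C=\mathbb R^2$.

\begin{lemma}\label{lem:riemann}
For every compact $K\subset\D$ there is a constant $L$, independent of $N$, such that the order parameter $Z=Z(\alpha,\psi,\lambda)$ satisfies
\[
|Z-\alpha|+\|\DD_\alpha Z-I\|\le L/N\qquad\text{on }K\times\Sone\times W_N.
\]
\end{lemma}

\begin{proof}
The map $G_{\alpha,\psi}$ is holomorphic on the closed disk, so
\[
\frac1{2\pi}\int_0^{2\pi}G_{\alpha,\psi}(e^{i\theta})\,\dd\theta=G_{\alpha,\psi}(0)=\alpha,
\quad\text{and hence}\quad
\frac1{2\pi}\int_0^{2\pi}\DD_\alpha G_{\alpha,\psi}(e^{i\theta})\,\dd\theta=I.
\]
The quantities $Z$ and $\DD_\alpha Z$ are the averages of these integrands over the points $w_j(\lambda)$. Cut the circle into $N$ equal arcs centered at the points $\zeta^j$. Every point of the $j$th arc is within $3\pi/N$ of $w_j(\lambda)$. Both integrands are Lipschitz in $\theta$, uniformly on $K\times\Sone$, and the estimate follows.
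\end{proof}

\subsection{Existence of the NAIM}

\begin{theorem}\label{thm:main}
Let $\alpha_0\in\D$ be a fixed point of \eqref{eq:closed} whose eigenvalues have negative real parts, and let $f(\alpha_0)\ne0$. There are a compact neighborhood $B\subset\D$ of $\alpha_0$ and a number $N_0$ such that the following holds for all $N\ge N_0$.
\begin{enumerate}
\item[(i)] For each $\lambda\in W_N$, exactly one periodic orbit $\C_\lambda$ of \eqref{eq:system} meets the tube $B\times\Sone\times\{\lambda\}\subset\Lev_\lambda$. It is exponentially stable in $\Lev_\lambda$ and attracts the whole tube.
\item[(ii)] For every $\delta>0$ with $\overline V_\delta\subset V$, the union
\[
\M_\delta=\bigcup_{\lambda\in\overline V_\delta}\C_\lambda\subset\OT
\]
is a smooth compact manifold of dimension $N-2$ with invariant boundary. It is a NAIM of every order $r\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
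\textbf{Step 1: the angle as time.} From \eqref{eq:WS} we have
\[
P=i\big(\alpha Q+(1-|\alpha|^2)\bar f\,\big).
\]
As $P(\alpha_0,\alpha_0)=0$ and $f(\alpha_0)\ne0$, it follows that $\Omega:=Q(\alpha_0,\alpha_0)\ne0$. So $H=P/|Q|$ is smooth near $(\alpha_0,\alpha_0)$. Put
\[
H_\infty(\alpha)=H(\alpha,\alpha),\qquad H_\lambda(\alpha,\psi)=H\big(\alpha,Z(\alpha,\psi,\lambda)\big).
\]
Wherever $\dot\psi$ has the sign of $\Omega$, we may use $s=\psi\operatorname{sign}\Omega$ as time. The flow on $\Lev_\lambda$ then becomes the $2\pi$-periodic planar equation
\begin{equation}\label{eq:planar}
\frac{\dd\alpha}{\dd s}=H_\lambda(\alpha,\psi).
\end{equation}

The matrix $J=\DD H_\infty(\alpha_0)$ is $1/|\Omega|$ times the linearization of \eqref{eq:closed}. Give the plane the Lyapunov inner product $\langle u,v\rangle=\int_0^\infty e^{sJ}u\cdot e^{sJ}v\,\dd s$, with norm $\|\cdot\|$. Then $2\langle Ju,u\rangle=-u\cdot u$. By continuity there are $c>0$ and a ball $B=\{\|\alpha-\alpha_0\|\le\rho\}\subset\D$ on which $Q(\alpha,\alpha)$ has the sign of $\Omega$ and $\langle\DD H_\infty u,u\rangle\le-2c\|u\|^2$.

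By lemma~\ref{lem:riemann} and the chain rule, the differences $\dot\psi-Q(\alpha,\alpha)$, $H_\lambda-H_\infty$ and $\DD_\alpha H_\lambda-\DD H_\infty$ tend to zero as $N\to\infty$, uniformly on $B\times\Sone\times W_N$. Hence there is $N_0$ such that, for $N\ge N_0$ and on this set, $\dot\psi$ has the sign of $\Omega$ and
\begin{equation}\label{eq:contract}
\langle\DD_\alpha H_\lambda\,u,u\rangle\le-c\|u\|^2,\qquad\|H_\lambda(\alpha_0,\psi)\|<c\rho.
\end{equation}

\textbf{Step 2: the orbits.} For $\alpha\in\partial B$, integrating \eqref{eq:contract} along the segment from $\alpha_0$ to $\alpha$ gives
\[
\langle H_\lambda(\alpha,\psi),\alpha-\alpha_0\rangle\le-c\rho^2+\rho\|H_\lambda(\alpha_0,\psi)\|<0.
\]
So \eqref{eq:planar} carries $B$ into its interior. Again by \eqref{eq:contract}, solutions of the variational equation decay at least like $e^{-cs}$. Thus the map $R_{\psi,\lambda}:B\to\operatorname{int}B$, which follows \eqref{eq:planar} for one turn starting at the angle $\psi$, satisfies
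\[
\|\DD R_{\psi,\lambda}\|\le q:=e^{-2\pi c}<1.
\]
Since $B$ is convex, $R_{\psi,\lambda}$ is a contraction. Its unique fixed point $\alpha_\lambda(\psi)$ attracts $B$ exponentially. The periodic solution through one of these fixed points passes through all of them, so the graph of $\alpha_\lambda$ is a periodic orbit $\C_\lambda$. This proves (i).

As $I-\DD R_{\psi,\lambda}$ is invertible, the implicit function theorem shows that $\alpha_\lambda(\psi)$ is smooth in $(\psi,\lambda)$. Therefore $\M=\M_\delta$ is a smooth graph over $\Sone\times\overline V_\delta$. It is compact, has dimension $N-2$, and its boundary consists of the orbits $\C_\lambda$ with $\lambda\in\partial\overline V_\delta$. The period $T=\int_0^{2\pi}\dd\psi/|Q|$, integrated along $\C_\lambda$, is a smooth positive function on $\M$.

\textbf{Step 3: normal attraction.} Let $X$ be the vector field of \eqref{eq:system} and $\Phi^t$ its flow. For $p\in\M$, let $A_p$ be the derivative of $\Phi^t$ at $p$, taken at the fixed time $t=T(p)$. Then $A_pX(p)=X(p)$. Differentiating the identity $\Phi^{T(p)}(p)=p$ along $\M$ gives $A_pv=v-\dd T(v)X(p)$ for $v\in T_p\M$, and so
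\begin{equation}\label{eq:shear}
A_p^nv=v-n\,\dd T(v)X(p)\qquad(v\in T_p\M,\ n\in\mathbb Z).
\end{equation}
In particular, $(A_p-I)^2$ vanishes on $T_p\M$.

Since $\M$ is a graph, the quotient $E_p=T_p\OT/T_p\M$ can be identified with the plane of $\alpha$-directions. For $u$ in this plane, $A_pu$ and $\DD R_{\psi,\lambda}u$ differ by a multiple of $X(p)$, which is tangent to $\M$. So $A_p$ acts on $E_p$ as $\DD R_{\psi,\lambda}$, with norm at most $q<1$, and $(A_p-I)^2$ is invertible on $E_p$. It follows that
\[
\Nb_p:=\operatorname{im}(A_p-I)^2
\]
is a two-dimensional complement of $T_p\M$. It depends smoothly on $p$ because the rank is constant. It is invariant because $\DD\Phi^t(p)A_p=A_{\Phi^t(p)}\DD\Phi^t(p)$. The projection $\Nb_p\to E_p$ is an isomorphism that commutes with $A_p$. By compactness of $\M$ we get, in the Euclidean norm and uniformly in $p$,
\begin{equation}\label{eq:normal}
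|A_p^nv|\le Cq^n|v|\qquad(v\in\Nb_p,\ n\ge0).
\end{equation}

Finally, write $t=nT(p)+t'$ with $0\le t'<T(p)$. Then $\DD\Phi^t(p)=\DD\Phi^{t'}(p)A_p^n$, and the first factor is uniformly bounded. After enlarging $C$, \eqref{eq:shear} bounds $\DD\Phi^t$ on $T\M$ by $C(1+|t|)$ for all $t$. Likewise, \eqref{eq:normal} bounds it on $\Nb$ by $Ce^{at}$ for $t\ge0$, where $a=-2\pi c/\max_\M T$. So definition~\ref{def:NAIM} holds for any $r$ with $b=a/(2r)$.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item As in the proof in \cite{RZP}, stability of $\alpha_0$ means linear stability. The assumption made there that $\alpha_0$ is the only stable fixed point is not needed.
\item The radius $\delta$ has to depend on $N$, since $\overline V_\delta\subset V$ forces $\delta<1/(N-2)$. In \cite{RZP} some small $\delta$ is obtained by continuity. Here every admissible $\delta$ works, with the same $N_0$.
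\item Uniqueness of $\C_\lambda$ holds in a tube whose width does not depend on $N$. The persistence argument of \cite{RZP} also gives uniqueness only near $\alpha=\alpha_0$. The appendix shows that uniqueness in all of $\Lev_\lambda$ can fail.
\end{enumerate}
\end{remarks}

\subsection{Existence of splay states}

A solution of period $T$ is a \emph{splay state} if $\phi_j(t)=\varphi(t+j\tau)$ for one $T$-periodic function $\varphi$ and $\tau=\pm T/N$. The sign records the direction of rotation. Let $\sigma(z_1,\dots,z_N)=(z_2,\dots,z_N,z_1)$ be the cyclic shift. It preserves $\OT$ and commutes with the flow and with M\"obius maps.

\begin{proposition}\label{prop:splay}
The orbit $\C_{\lambda^*}$ of theorem~\ref{thm:main} is a splay state.
\end{proposition}

\begin{proof}
Since $\sigma w^*=\zeta w^*$, the shift acts on $\Lev_{\lambda^*}$ by $(\alpha,\psi)\mapsto(\alpha,\psi+2\pi/N)$. It preserves the tube, so $\sigma\C_{\lambda^*}=\C_{\lambda^*}$ by uniqueness. Let $z(t)$ be a solution on this orbit. Lift $\psi$ to $\mathbb R$ and choose $\tau$ with $\psi(\tau)=\psi(0)+2\pi/N$. The orbit is a graph over $\psi$, so $z(\tau)=\sigma z(0)$, and hence $z(t+\tau)=\sigma z(t)$ for all $t$. By continuity, $\psi(t+\tau)-\psi(t)=2\pi/N$ for all $t$. Thus $\psi$ makes exactly one turn in time $N\tau$, which means $N\tau=\pm T$. Finally, $z_j(t)=z_N(t+j\tau)$.
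\end{proof}

\section{Introducing perturbations}

We now add $\epsilon h(\phi_j)$ to \eqref{eq:system}, where $h:\Sone\to\mathbb R$ is smooth. With $\mathbf h(\phi)=(h(\phi_1),\dots,h(\phi_N))$, the cross-ratios drift according to $\dot\lambda=\epsilon\,\DD\Lambda(\phi)\mathbf h(\phi)$. Derivatives are taken in the angles.

Fix any $N\ge4$. By a \emph{stable family} we mean periodic orbits $\C_\lambda\subset\Lev_\lambda$ of \eqref{eq:system}, indexed by an open set $W\ni\lambda^*$, with three properties: they depend continuously on $\lambda$, each is exponentially stable in its level set, and $\C_{\lambda^*}$ is a splay state. This covers the family of theorem~\ref{thm:main} and its extensions, including the largest one, which is considered in \cite{RZP}.

\begin{theorem}\label{thm:averaging}
For a stable family, let $\phi_\lambda(t)$ be a solution on $\C_\lambda$ with period $T(\lambda)$, and put
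\[
F_h(\lambda)=\frac1{T(\lambda)}\int_0^{T(\lambda)}\DD\Lambda(\phi_\lambda(t))\,\mathbf h(\phi_\lambda(t))\,\dd t.
\]
\begin{enumerate}
\item[(i)] $F_h$ is smooth and does not depend on the choice of $\phi_\lambda(0)\in\C_\lambda$.
\item[(ii)] If $N=4$ and $W$ is an interval, then $F_h(1-\lambda)=-F_h(\lambda)$ on $W\cap(1-W)$. If the family cannot be extended, then $W=1-W$.
\item[(iii)] $F_h(\lambda^*)=0$ for every $N\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) An average over a full period does not depend on the starting point. Near a given orbit, the return maps within the level sets are contractions that depend smoothly on $\lambda$. So the orbit has a locally unique continuation in $\lambda$, with smooth initial point and smooth period. The family must coincide with this continuation, and $F_h$ is smooth.

For the other two parts, put $S(\lambda)=\Lambda(\sigma w(\lambda))$. As $\sigma$ commutes with M\"obius maps, $\Lambda\circ\sigma=S\circ\Lambda$, and so
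\begin{equation}\label{eq:equiv}
\DD\Lambda(\sigma\phi)\,\sigma=\DD S(\Lambda(\phi))\,\DD\Lambda(\phi).
\end{equation}
Apply this to $\mathbf h(\phi)$, use $\sigma\mathbf h(\phi)=\mathbf h(\sigma\phi)$, and average over $\C_\lambda$. This gives
\begin{equation}\label{eq:Fequiv}
F_h(S(\lambda))=\DD S(\lambda)F_h(\lambda)\qquad\text{whenever }\sigma\C_\lambda=\C_{S(\lambda)}.
\end{equation}
The condition holds at the splay state, where $S(\lambda^*)=\lambda^*$.

(ii) For $N=4$, the identity
\[
(z_1-z_4)(z_2-z_3)+(z_1-z_2)(z_3-z_4)=(z_1-z_3)(z_2-z_4)
\]
says that $S(\lambda)=1-\lambda$. In particular $\lambda^*=1/2$. The set of $\lambda$ with $\sigma\C_\lambda=\C_{1-\lambda}$ contains $1/2$. It is closed in the interval $W\cap(1-W)$ by continuity, and open by local uniqueness. So it is the whole interval, and \eqref{eq:Fequiv} gives the identity. The family and its image under $\sigma$ then join to a stable family on $W\cup(1-W)$, which gives the last claim.

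(iii) The function $\Lambda$ is invariant under rotations, and $\sigma w^*$ is a rotation of $w^*$. So $\ell:=\DD\Lambda(w^*)$ equals $\DD\Lambda(\sigma w^*)$ and annihilates $(1,\dots,1)$. By \eqref{eq:equiv}, $\DD S(\lambda^*)\,\ell=\ell\,\sigma$. The map $\ell$ is onto by lemma~\ref{lem:chart}, so $F_h(\lambda^*)=\ell u$ for some $u\in\mathbb R^N$. By \eqref{eq:Fequiv} this vector is fixed by $\DD S(\lambda^*)$. Therefore
\[
F_h(\lambda^*)=\frac1N\sum_{k=1}^N\DD S(\lambda^*)^k\,\ell u=\ell\Big(\frac1N\sum_{k=1}^N\sigma^ku\Big)=0,
\]
because the vector in brackets is a multiple of $(1,\dots,1)$.
\end{proof}

\section{Application: repulsively coupled active rotators}

For completeness we also recover theorem~6.2 of \cite{RZP}.

\begin{theorem}
If $0<|\omega|<1$ and $\kappa<-\sqrt{1-\omega^2}$, then the conclusions of theorem~\ref{thm:main} and proposition~\ref{prop:splay} hold for \eqref{eq:rotators}.
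\end{theorem}

\begin{proof}
Here $g=\omega$ and $f(Z)=\frac i2(1+\kappa\bar Z)$. With $\alpha=xe^{i\beta}$, the closed equation reads
\[
\dot x=\tfrac12(1-x^2)(\cos\beta+\kappa x),\qquad\dot\beta=\omega-\frac{1+x^2}{2x}\sin\beta.
\]
Its fixed points satisfy $\cos\beta=-\kappa x$ and $\sin\beta=2\omega x/(1+x^2)$. The sum of the squares of the right-hand sides increases strictly from $0$ to $\kappa^2+\omega^2>1$ as $x$ goes from $0$ to $1$. So there is exactly one fixed point $\alpha_0$. There the Jacobian has trace $\kappa<0$ and determinant
\[
\frac{\kappa^2}4(1-x^4)+\frac{(1-x^2)^2}{4x^2}\sin^2\beta>0,
\]
so $\alpha_0$ is linearly stable. Also $\operatorname{Re}f(\alpha_0)=\frac12\kappa x\sin\beta\ne0$.
\end{proof}

\section{Conclusion and outlook}

The continuum of periodic orbits rests on the two inequalities \eqref{eq:contract}, and the size of the ensemble enters only through a Riemann sum. The vanishing of the averaged drift is a consequence of symmetry alone, so it holds for any perturbation that commutes with the cyclic shift. We have not addressed the conjecture of \cite{RZP} that this zero is generically hyperbolic.

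\appendix
\section{Uniqueness is local}

This appendix is not used above. It gives an example in which $\alpha_0$ is the only asymptotically stable fixed point of \eqref{eq:closed}, while $\Lev_{\lambda^*}$ contains a second exponentially stable periodic orbit for all large $N$.

Let $g\equiv1$. The real-linear map $f\mapsto i(f\alpha^2+\bar f)$ is invertible for $|\alpha|<1$. So every smooth vector field on $\D$ is the right-hand side of \eqref{eq:closed} for some smooth $f$. Take the field
\[
-\tfrac{2i}5(\alpha-\tfrac12)(\alpha-2)\,(\alpha+\tfrac12)e^{k(\alpha)}.
\]
Choose the smooth function $k$ so that $(\alpha+\frac12)e^k=1$ near $\frac12$ and so that the derivative of the field at $\alpha_0=-\frac12$ is $-I$. Then $f(\alpha_0)\ne0$, since otherwise the field would equal $i\alpha_0$ there. Near the only other zero, $\frac12$, we have $f\equiv-\frac25$.

Expanding $G_{\alpha,\psi}$ in a geometric series and averaging over the roots of unity gives
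\[
Z(\alpha,\psi,\lambda^*)=G_{\alpha,0}\big((-\bar\alpha)^{N-1}e^{iN\psi}\big).
\]
So for large $N$, $(\alpha,\psi)=(\frac12,\frac35t)$ is a periodic solution in $\Lev_{\lambda^*}$. Its order parameter runs $N$ times per period around the circle $\Gamma_N=\{d_N=0\}$, where $d_N(Z)=|G_{1/2,0}^{-1}(Z)|-2^{1-N}$.

Let $n(\psi)$ be the gradient of $\alpha\mapsto d_N(Z(\alpha,\psi,\lambda^*))$ at $\alpha=\frac12$. It is nonzero by lemma~\ref{lem:riemann}. It has period $2\pi/N$, so it can be viewed as a function on $\Gamma_N$. Choose smooth functions $b_N$, supported in disjoint thin annuli around the circles $\Gamma_N$, with $i(b_N/4+\bar b_N)=-n$ on $\Gamma_N$. Replace $f$ by $f+\sum_N\varepsilon_Nd_Nb_N$, summing over large $N$. Take $\varepsilon_N>0$ so small that the sum is smooth and \eqref{eq:closed} gains no fixed point.

Since $f$ is unchanged on $\Gamma_N$, the periodic solution survives. Its variational equation in the $\alpha$-direction is now
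\[
\dot u=\tfrac{3i}5u-\varepsilon_N(n\cdot u)\,n,\qquad\text{so that}\qquad\frac{\dd}{\dd t}|u|^2=-2\varepsilon_N(n\cdot u)^2.
\]
If $|u|$ stays constant over a period, then $u=e^{3it/5}u(0)$ is orthogonal to $n$ throughout. But after $1/N$ of a period $n$ has returned to its value while $u$ has turned by $2\pi/N$, so $u=0$. Hence the orbit is exponentially stable in $\Lev_{\lambda^*}$. On the other hand, the circles $\Gamma_N$ are closed orbits of \eqref{eq:closed} that shrink to $\frac12$, so this fixed point is not asymptotically stable.

\end{document}
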